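\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[One unfilled job]{One unfilled job:\\ Short proofs for lots-drawing in the Chinese imperial civil service}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three theorems of B\'o and Chen on job assignment in imperial China. Their theorem that two tubes on each side yield a maximum matching follows from looking at one unfilled job, without augmenting paths or any other result of matching theory. Their theorem that the reform of 1824 never reduces the number of matches follows from looking at the first prioritized worker whom the reform would harm. The former argument also survives an exchange of workers and jobs. As a consequence, two suitably chosen tubes on each side suffice in every market governed by the rule of avoidance, with no regularity assumption.
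\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the analysis by \citet{bochen} of the procedures that assigned examination graduates to government jobs in imperial China. In those procedures, workers took turns and each received a remaining job for good. Two constraints applied. \emph{Eligibility} tied jobs to examination degrees, and the \emph{rule of avoidance} kept a worker out of his home region.

B\'o and Chen prove three theorems. The first two are their main historical results: reforms that look beneficial can leave half of the workers without a job (Theorem~\ref{thm:reversal}), whereas the last reform, in 1824, never reduces the number of matches (Theorem~\ref{thm:qing}). The third is their main design result: in a regular market constrained only by avoidance, drawing from two tubes of workers and two tubes of jobs always gives a maximum matching (Theorem~\ref{thm:tubes}). We prove all three at full strength and keep their numbering.

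The largest simplification concerns Theorem~\ref{thm:tubes}. The original proof begins with a count showing that the first tube of jobs is emptied. It then goes through nested cases, and settles the last one by analyzing alternating paths and invoking the lemma of \citet{berge}. We keep the count and dispense with the cases, the paths and the lemma. The point is to measure a matching one worker tube at a time. If even one job is unfilled, then the whole second tube of workers is matched, while the first tube does as well as it would with the market to itself.

The original proof of Theorem~\ref{thm:qing} follows the sets of available jobs through two procedures and maintains an inclusion between them by induction. We follow a single job instead. Theorem~\ref{thm:reversal} needs only an example. We use the smallest case of the original example, and claim no novelty for it.

Finally, our proof of Theorem~\ref{thm:tubes} uses only two properties of the outcome, which are mirror images of each other. This lets us remove the regularity assumption, by choosing the tubes according to the market (Proposition~\ref{prop:all}).

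\subsection{Related Literature}

The model and the three theorems are due to \citet{bochen}, whose proofs are the only earlier ones known to us. A related design problem appears in \citet{boczon}, who study the constrained public draw of the UEFA Champions League.

Two familiar ideas enter our arguments. The first is that, in a serial dictatorship, removing some agents cannot hurt the others. This is an instance of population monotonicity, studied for house allocation by \citet{ehlers}. It underlies both the original proof of Theorem~\ref{thm:qing} and ours, where it is verified by the standard device of an earliest counterexample. The second is that greedy matching with a fixed order on each side treats the two sides symmetrically. This goes back to \citet{kvv}; see also \citet{simon}, and \citet{eden}, who relate greedy outcomes to stable matchings. Proposition~\ref{prop:all} uses a coarse version of this symmetry. None of our proofs relies on a result from these papers.

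Section~\ref{sec:model} sets out the model. Section~\ref{sec:history} proves the two historical theorems, and Section~\ref{sec:design} proves the design theorem and its extension. Section~\ref{sec:discussion} comments on their scope.

\section{Sequential lots-drawing: A theoretical framework}\label{sec:model}

\subsection{Model}

A \textbf{market} consists of finite sets of \textbf{workers} $W$ and \textbf{jobs} $J$, together with a specification of the \textbf{compatible} worker--job pairs. A feasible \textbf{matching} $\mu$ is a set of disjoint compatible pairs. We write $|\mu|$ for the number of pairs, and $\mu(J')$ for the set of workers who hold jobs in $J'\subseteq J$.

\begin{defn}
A feasible matching \textbf{minimizes unfilled jobs} if no feasible matching has more pairs.
\end{defn}

An \textbf{assignment plan} consists of a strict order $\succ^W$ on the workers and, for each worker $w$, a strict order $\succ^J_w$ on the jobs. These orders may record examination ranks, preferences, or the realization of the lots. A \textbf{sequence of tubes} is an ordered partition of $W$ together with an ordered partition of $J$. The parts, which may be empty, are called tubes.

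A plan and a sequence of tubes produce a matching as follows. Workers take turns tube by tube, following $\succ^W$ within each tube. At his turn, $w$ goes to the first job tube that still holds a job compatible with him, and takes the $\succ^J_w$-best such job in it. If no tube holds one, he stays unmatched. An \textbf{assignment arrangement} divides the market into disjoint sub-markets and runs a sequence of tubes in each.

Within a sequence of tubes, an unfilled job was available at every turn, and an unmatched worker found all of his compatible jobs already taken. Hence:
\begin{itemize}
\item[(a)] If job $j$ is unfilled, every worker compatible with $j$ holds a job from the tube of $j$ or an earlier tube.
\item[(b)] If worker $w$ is unmatched, every job compatible with $w$ is held by a worker from the tube of $w$ or an earlier tube.
\end{itemize}

Each worker and each job belongs to a region, and the \textbf{rule of avoidance} forbids pairs from the same region. In the historical setting, workers are also divided into categories $W^A$ and $W^B$, and jobs into $J^A$, $J^{AB}$ and $J^B$. \textbf{Eligibility} forbids pairs in $W^A\times J^B$ and in $W^B\times J^A$.

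\begin{defn}
Let
\[
h(\mu)=\bigl(|\mu|,\ |\mu(J)\cap W^A|,\ |\mu(J^A)|,\ |\mu(J^{AB})|\bigr).
\]
A feasible matching $\mu$ \textbf{prioritizes high-levels} if no other feasible matching $\mu'$ has $h(\mu')\geq h(\mu)$ in every coordinate.\footnote{One may also require the inequality to be strict in some coordinate. The proof of Theorem~\ref{thm:reversal} is valid under both readings.}
\end{defn}

\subsection{Models of the procedures}

The \textbf{Song} and \textbf{Second Ming} procedures use the sequence $\{\langle W^A,W^B\rangle,\langle J\rangle\}$. The job orders represent preferences in the former and lots in the latter.

In the \textbf{First Ming} procedure, the ministry gives each worker a job of the highest category still open to him, and the plan decides only within that category. On a common plan, this amounts to the sequence $\{\langle W^A,W^B\rangle,\langle J^A,J^{AB},J^B\rangle\}$.

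The two Qing procedures use the same sub-markets, one for each job category. Each sub-market has as many workers as jobs, all eligible for those jobs, and the best-graded workers of $W^A$ are placed with $J^A$. In a sub-market $(W',J')$, let $P$ be the set of \textbf{prioritized} workers, those who must avoid some job in $J'$. Every worker in $W'\setminus P$ is thus compatible with all of $J'$. The \textbf{First Qing} and \textbf{Second Qing} procedures use, respectively,
\[
\{\langle W'\rangle,\langle J'\rangle\}
\qquad\text{and}\qquad
\{\langle P,\,W'\setminus P\rangle,\langle J'\rangle\}.
\]
We abbreviate them as Q1 and Q2. The change from Q1 to Q2 is the reform of 1824.

\section{Analysis of the historical procedures}\label{sec:history}

One small market supplies the existence claims in both theorems of this section.

\begin{example}\label{ex:small}
There are two workers $a,b\in W^A$, with $a$ better graded and $a\succ^W b$, and two jobs $x,z$ for which both are eligible. Worker $b$ and job $x$ belong to region $X$, worker $a$ to region $Y$, and job $z$ to region $Z$. The only incompatible pair is $(b,x)$. Thus
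\[
\mu^+=\{(a,x),(b,z)\}
\]
is the only feasible matching of size two, and a procedure that gives $z$ to $a$ ends with $\mu^-=\{(a,z)\}$.
\end{example}

\begin{thm}\label{thm:reversal}
Under eligibility and the rule of avoidance, some market and assignment plan have the following property. The Song and Second Ming outcomes match every worker and prioritize high-levels. The First Ming, First Qing and Second Qing outcomes match only half of the workers and do not prioritize high-levels.
\end{thm}

\begin{proof}
In Example~\ref{ex:small}, let $z\in J^A$ and $x\in J^{AB}$, and let both workers rank $x$ first. Under the Song and Second Ming procedures, $a$ takes $x$ and the outcome is $\mu^+$. It prioritizes high-levels because every other feasible matching is smaller. The other three procedures give the $A$ job $z$ to $a$. Their outcome is $\mu^-$, and $h(\mu^-)=(1,1,1,0)$ is dominated by $h(\mu^+)=(2,2,1,1)$.
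\end{proof}

The reform of 1824 admits no such reversal.

\begin{thm}\label{thm:qing}
For every market and assignment plan, the Second Qing procedure matches at least as many workers as the First Qing procedure. For some market and plan, it matches strictly more.
\end{thm}

\begin{proof}
It suffices to compare the procedures in one sub-market. Say that a worker \emph{loses} if he ranks his Q2 outcome strictly below his Q1 outcome, with being unmatched ranked last.

Suppose that some worker in $P$ loses. Let $w$ be the first such worker in $\succ^W$, and let $j$ be his Q1 job. Under Q2, $j$ must have gone to a worker $v$ who drew before $w$, so $v\in P$ and $v\succ^W w$. Under Q1, $j$ was still available at the turn of $v$, who passed it over for a job he ranks higher. So $v$ loses too, contrary to the choice of $w$.

Hence every worker in $P$ who is matched under Q1 is matched under Q2. If Q2 fills every job, the inequality is clear. If it leaves a job unfilled, then by (a) it also matches every worker outside $P$, and the inequality follows.

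For strictness, take Example~\ref{ex:small} with $x,z\in J^A$ and with both workers ranking $z$ first. Under Q1, $a$ draws first and the outcome is $\mu^-$. Under Q2, $P=\{b\}$, so $b$ draws first and the outcome is $\mu^+$.
\end{proof}

\section{Optimal lots-drawing with two tubes on each side}\label{sec:design}

In this section the rule of avoidance is the only constraint. Number the regions $1,\ldots,k$ so that region $1$ has the most workers, breaking ties arbitrarily. Let $W_t$ and $J_t$ be the workers and jobs of region $t$, and put $W_{-t}=W\setminus W_t$ and $J_{-t}=J\setminus J_t$.

\begin{defn}
The market is \textbf{regular} when $|J_{-1}|\leq|W_{-1}|$.
\end{defn}

\begin{thm}\label{thm:tubes}
In a regular market, the sequence of tubes
\[
\varphi^*=\{\langle W_1,W_{-1}\rangle,\langle J_{-1},J_1\rangle\}
\]
minimizes unfilled jobs under every assignment plan.
\end{thm}

\begin{proof}
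We may assume that some job $j$, of region $t$ say, is unfilled. By (a), every worker in $W_{-t}$ holds a job from the tube of $j$ or an earlier one. If $t\neq 1$, these jobs all lie in $J_{-1}\setminus\{j\}$, which is impossible because
\[
|W_{-t}|\geq|W_{-1}|\geq|J_{-1}|.
\]
So $t=1$, and all workers in $W_{-1}$ are matched. By (b), the workers in $W_1$ either are all matched or hold all of $J_{-1}$, the only jobs compatible with them. Thus no feasible matching matches more workers from $W_{-1}$, and none matches more from $W_1$.
\end{proof}

Without regularity, $\varphi^*$ can fail.

\begin{example}\label{ex:irregular}
Three regions have $2,2,0$ workers and $1,1,2$ jobs, respectively. Under $\varphi^*$, the workers of region $1$ may take both jobs of region $3$. Only one compatible job is then left for the two workers of region $2$. If the order of the tubes is reversed on both sides, the workers of region $2$ take the job of region $1$ and a job of region $3$, and all four jobs are filled.
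\end{example}

The example suggests allowing both orders. For any region $r$, define
\[
\varphi_r=\{\langle W_r,W_{-r}\rangle,\langle J_{-r},J_r\rangle\},
\qquad
\psi_r=\{\langle W_{-r},W_r\rangle,\langle J_r,J_{-r}\rangle\}.
\]

\begin{prop}\label{prop:all}
In any market, regular or not, choose a smallest number among
\[
|W_{-1}|,\ldots,|W_{-k}|,\ |J_{-1}|,\ldots,|J_{-k}|.
\]
If it is $|J_{-r}|$, then $\varphi_r$ minimizes unfilled jobs under every assignment plan. If it is $|W_{-r}|$, then $\psi_r$ does.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:tubes} uses only that the outcome is a feasible matching satisfying (a) and (b), and that $|W_{-t}|\geq|J_{-1}|$ for all $t\neq1$. In the first case, it therefore applies with $r$ in place of $1$.

In the second case, take an outcome of $\psi_r$ and exchange the names ``worker'' and ``job.'' This preserves feasibility and size, interchanges (a) and (b), and turns the tubes of $\psi_r$ into those of $\varphi_r$. The required inequalities become $|J_{-t}|\geq|W_{-r}|$, which hold by the choice of $r$. So the same proof applies again.
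\end{proof}

\section{Discussion}\label{sec:discussion}

The proofs of Theorems~\ref{thm:qing} and~\ref{thm:tubes} have the same shape. If no job is unfilled, there is nothing to prove. Otherwise, one unfilled job certifies that the second tube of workers is fully matched. Only the first tube remains to be examined, and it does well because it draws first.

The tubes in Proposition~\ref{prop:all} depend only on the numbers of workers and jobs in each region, so they can be set up in public before any lot is drawn. They never separate two workers, or two jobs, of the same region. The proposition applies inside every Qing sub-market, since eligibility does not bind there. It does not recover the matches lost by dividing the market in the first place, which is how the Qing procedures fail in Theorem~\ref{thm:reversal}.

\begin{thebibliography}{9}

\bibitem[Berge(1957)]{berge}
Berge, C. (1957). Two theorems in graph theory. \emph{Proceedings of the National Academy of Sciences}, 43, 842--844.

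\bibitem[B\'o and Chen(2026)]{bochen}
B\'o, I. and Chen, L. (2026). Designing Heaven's Will: The job assignment in the Chinese imperial civil service. arXiv:2105.02457, version of April 2026 (first posted May 2021).

\bibitem[Boczo\'n and Wilson(2023)]{boczon}
Boczo\'n, M. and Wilson, A. J. (2023). Goals, constraints, and transparently fair assignments: A field study of randomization design in the UEFA Champions League. \emph{Management Science}, 69(6), 3474--3491.

\bibitem[Eden et~al.(2018)]{eden}
Eden, A., Feige, U. and Feldman, M. (2018). Max-min greedy matching. arXiv:1803.05501.

\bibitem[Ehlers et~al.(2002)]{ehlers}
Ehlers, L., Klaus, B. and P\'apai, S. (2002). Strategy-proofness and population-monotonicity for house allocation problems. \emph{Journal of Mathematical Economics}, 38(3), 329--339.

\bibitem[Karp et~al.(1990)]{kvv}
Karp, R. M., Vazirani, U. V. and Vazirani, V. V. (1990). An optimal algorithm for on-line bipartite matching. In \emph{Proceedings of the 22nd Annual ACM Symposium on Theory of Computing}, 352--358.

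\bibitem[Simon(2024)]{simon}
Simon, H. U. (2024). Greedy matchings in bipartite graphs with ordered vertex sets. arXiv:2402.06729.

\end{thebibliography}

\end{document}
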